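\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,geometry,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ah}{\mathcal{A}^h}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\vol}{\operatorname{Vol}}
\newcommand{\spt}{\operatorname{spt}}

\begin{document}
\title[PMC hypersurfaces realizing the width]{On PMC hypersurfaces realizing the width of a complete manifold}
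\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M^{n+1}$, $n+1\geq 3$, be complete with sublinear volume growth, and let $h\in C^\infty(M)\cap L^1(M)$ have positive width $W^h(M)$. Chambers, Dey, Liokumovich, Zhou and Zhu found in $M$ a hypersurface of finite area with prescribed mean curvature $h$. We prove that either one such hypersurface, of index at most one, realizes $W^h(M)$ exactly, or there are infinitely many. The width is always realized if $M$ has finite volume and Ricci curvature bounded below. For existence it is enough that $W^h(M)>\liminf_{r\to\infty}\vol(B_r)/r$, and this threshold is sharp. If the growth is sublinear and the width vanishes, a hypersurface still exists unless all nonempty sublevel sets of the $\ah$ functional are contractible. In particular, one exists whenever $\int_Mh=0$.
\end{abstract}

\maketitle

\section{Introduction}

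Hypersurfaces with prescribed mean curvature (PMC) $h$ are the critical points of
\[\ah(E)=P(E)-\int_Eh,\]
where $P$ denotes perimeter. In a closed manifold they can be found by min-max. This is due to Almgren, Pitts and Schoen--Simon for $h=0$ \cite{pit,ss}, and to Zhou--Zhu for constant and for generic $h$ \cite{zz.cmc,zz}; see \cite{bw2} for an Allen--Cahn approach when $h\geq0$. The Almgren--Pitts method also identifies the critical value: it is the width.

In a non-compact manifold, part or all of a min-max sequence may be lost at infinity. Gromov \cite{gro}, Montezuma \cite{mon}, Chambers--Liokumovich \cite{cl}, Song \cite{son} and Stryker \cite{str1} gave conditions under which a minimal hypersurface nevertheless exists. Mazurowski \cite{maz} and Stryker \cite{str2} treated functions $h$ that have a sign near infinity.

Our starting point is the theorem of Chambers, Dey, Liokumovich, Zhou and Zhu \cite[Theorem 1.1]{cdlzz}. It states that if $M$ is complete with sublinear volume growth, $h\in C^\infty(M)\cap L^1(M)$, and the width $W^h(M)$ of $\ah$ is positive, then $M$ contains an $h$-PMC hypersurface with optimal regularity and finite positive area. Their proof keeps a small amount of area in a compact set. It does not determine the critical value or bound the index.

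We prove that no area needs to be lost unless there are infinitely many solutions. We also find the optimal growth hypothesis, and we treat the case of vanishing width. Throughout, manifolds are connected, without boundary, and of dimension $n+1\geq3$. As in \cite{cdlzz}, a function $h\in L^1(M)$ is normalized so that $\int_Mh\geq0$, by changing its sign if necessary. Put
\[
\theta(M)=\liminf_{r\to\infty}\frac{\vol(B_r(x))}{r},
\]
and let $W_\infty(M)$ be the width of $M$ at infinity for the area functional (Definition \ref{d.width}). To record multiplicities we work with \emph{$h$-PMC pairs} $(V,E)$. Here $V$ is an integral varifold whose support is an $h$-PMC hypersurface with optimal regularity, and $E$ is the enclosed region. The index is taken with respect to ambient vector fields (Definition \ref{d.pair}).

\begin{theorem}\label{t.main}
Let $M$ be complete with $\theta(M)=0$, and let $h\in C^\infty(M)\cap L^1(M)$ satisfy $W^h(M)>0$.
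\begin{enumerate}[(i)]
\item If $W_\infty(M)=0$, there is an $h$-PMC pair $(V,E)$ of finite positive mass and index at most one such that
\[\ah(V,E)=W^h(M).\]
This case includes all $M$ of finite volume with Ricci curvature bounded below.
\item If $W_\infty(M)>0$, then $W^h(M)$ is a limit of values $\ah(V_i,E_i)$ of such pairs. Moreover, $M$ contains infinitely many embedded $h$-PMC hypersurfaces with optimal regularity and finite area.
\end{enumerate}
\end{theorem}

Some hypothesis is needed in (i), since the width can be infinite even in finite volume \cite[Remark 4.7]{cdlzz}. For existence alone, linear volume growth is allowed.

\begin{theorem}\label{t.growth}
Let $M$ be complete, and let $h\in C^\infty(M)\cap L^1(M)$ satisfy $W^h(M)>\theta(M)$. Then there are $h$-PMC pairs $(V_i,E_i)$, not necessarily distinct, of finite positive mass and index at most one, with
\[
W^h(M)-2\theta(M)\leq\liminf_{i\to\infty}\ah(V_i,E_i)\leq\limsup_{i\to\infty}\ah(V_i,E_i)\leq W^h(M)+\theta(M).
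\]
\end{theorem}

Existence can fail when $W^h(M)=\theta(M)$; see Remark \ref{r.sharp}. Theorem \ref{t.growth} follows from a local statement, Theorem \ref{t.local}, which assumes nothing about the metric or about $h$ outside one bounded domain. For $h=0$ the optimal constant in such a statement was asked for in \cite[Section 2.5]{cl}. For $h=0$ and $n+1\leq7$, this constant and the index bound are due to Stryker \cite{str1}.

The last theorem has no hypothesis on the width. It is a PMC counterpart of the dichotomy of Gromov \cite{gro} and Song \cite{son} between minimal hypersurfaces and mean convex foliations.

\begin{theorem}\label{t.dichotomy}
Let $M$ be complete with $\theta(M)=0$, and let $h\in C^\infty(M)\cap L^1(M)$. Suppose there is no $h$-PMC pair of finite positive mass and index at most one. Then $\int_Mh>0$, and there is an increasing, $L^1_{\rm loc}$-continuous family $\{G_t\}_{t\in[0,1]}$ from $\emptyset$ to $M$ such that
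\begin{equation}\label{e.contract}
\ah(E\cup G_t)\leq\ah(E)\quad\text{for all $t$ and all $E$ of finite perimeter.}
\end{equation}
In particular, every nonempty sublevel set of $\ah$ is contractible in the $L^1_{\rm loc}$ topology.
\end{theorem}

\begin{corollary}\label{c.conditions}
Let $M$ be complete with $\theta(M)=0$, and let $h\in C^\infty(M)\cap L^1(M)$. Each of the following implies that there is an $h$-PMC pair of finite positive mass and index at most one:
\begin{enumerate}
\item $\int_Mh=0$;
\item $\|h^+\|_{L^1(M)}<W(M)$;
\item $M$ has finite volume, and $\sup h$ is less than the Lipschitz constant of its isoperimetric profile $\sI$;
\item $W_\infty(M)>0$.
\end{enumerate}
\end{corollary}

Conditions (2) and (3) weaken those of \cite[Corollary 1.2]{cdlzz}. For constant $h$ and $n+1\leq7$, existence under (3) is \cite[Corollary 1.6]{str2}. We do not decide whether a PMC hypersurface, possibly of high index, must exist when a family satisfying \eqref{e.contract} is present. For constant $h$, this is the case of \cite[Question 1.2]{str2} that we leave open.

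The main new step is Proposition \ref{p.freeze}. Along a nested family, the trace on the boundary of a domain $U$ has total variation at most $P(U)$. This lets us stop the motion outside $U$ at well chosen times without raising the maximum of $\ah$ at all. Since there is no error, the step can be repeated along an exhaustion. We take the regularity theory in closed manifolds from \cite{zhou,cdlzz}; what we use is stated in Theorems \ref{t.minmax} and \ref{t.compact}.

\section{Min-max construction}

In this section $N$ is a closed manifold and $h$ is smooth. A \emph{domain} is a relatively compact open set with smooth, possibly empty, boundary. We write $|E|$ for volume, $V^h(E)=\int_Eh$, and
\[\ah(E,U)=P(E,U)-V^h(E\cap U).\]
For a domain $U$, let $\cC(U)$ be the space of sets $F\subset U$ with $P(F,U)<\infty$, modulo null sets, with the metric $|F\triangle F'|$. A \emph{path} is a continuous map from a compact interval to $\cC(U)$. A \emph{sweepout} of $U$ is a path from $\emptyset$ to $U$. We set
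\[
W^h(U)=\inf_{\Phi\text{ sweepout}}\ \sup_t\ah(\Phi(t),U),\qquad W(U)=W^0(U).
\]
As usual, $\bF$-convergence means convergence of the sets together with varifold convergence of their boundaries.

We use the following standard facts \cite[Chapter 3]{afp}. The functional $\ah(\cdot,U)$ is lower semicontinuous and has compact sublevel sets, and
\begin{equation}\label{e.submod}
\ah(E\cap F,U)+\ah(E\cup F,U)\leq\ah(E,U)+\ah(F,U).
\end{equation}
Each $F\in\cC(U)$ has a trace $\tau F:\partial U\to\{0,1\}$, which is monotone in $F$. Traces converge in $L^1$ when the sets and their perimeters in $U$ converge. For $F\in\cC(U)$ and $G\in\cC(N\setminus\overline U)$,
\begin{equation}\label{e.glue}
\ah(F\cup G)=\ah(F,U)+\ah(G,N\setminus\overline U)+\int_{\partial U}|\tau F-\tau G|\,d\cH^n.
\end{equation}

\begin{definition}\label{d.pair}
Let $M$ be any Riemannian manifold and $h\in C^\infty(M)$. As in \cite[Definition 2.1]{cdlzz}, a closed $n$-rectifiable set is an \emph{$h$-PMC hypersurface with optimal regularity} if:
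\begin{itemize}
\item it has locally bounded generalized mean curvature;
\item it is smooth and almost embedded off a closed set of Hausdorff dimension at most $n-7$;
\item its regular part has zero mean curvature on $\{h=0\}$, and in $\{h\neq0\}$ is the image of a proper two-sided immersion with mean curvature $h$.
\end{itemize}
An \emph{$h$-PMC pair} $(V,E)$ consists of an integral $n$-varifold $V$ and a set $E$ of locally finite perimeter such that:
\begin{itemize}
\item $\spt\|V\|$ is an $h$-PMC hypersurface with optimal regularity;
\item $\|\partial E\|\leq\|V\|$, with equality on $\{h\neq0\}$;
\item $(V,E)$ is stationary for $\ah(V,E)=\|V\|(M)-V^h(E)$ under the flows of compactly supported smooth vector fields.
\end{itemize}
The second derivative of $\ah$ along the flow of $X$ is a quadratic form $Q(X)$. The \emph{index} of the pair is the largest dimension of a space of such fields on which $Q$ is negative definite. We write $\ah(V,E;K)=\|V\|(K)-V^h(E\cap K)$.
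\end{definition}

The variations are local, so they make sense even if the mass $\|V\|(M)$ is infinite. If the mass is finite and positive, so is $\cH^n(\spt\|V\|)$. For fixed $X$, the number $Q(X)$ is continuous under varifold convergence of $V$, $L^1_{\rm loc}$ convergence of $E$ and $C^\infty_{\rm loc}$ convergence of $h$. Hence upper bounds for the index pass to limits.

Let $\cS(N)$ be the set of Morse functions whose zero set is a smooth hypersurface with mean curvature vanishing to at most finite order. It is dense in $C^\infty(N)$ \cite[Proposition 0.2]{zz}. We say that a set $E$ has property (R) if the following holds.
\begin{itemize}
\item[(R)] $(|\partial E|,E)$ is an $h$-PMC pair. Moreover, among any $L$ concentric annuli $An(x,s_i,r_i)$ with $r_1<r(x)$ and $2r_{i+1}<s_i$, there is one in which the regular part of $\partial E$ satisfies the stability inequality for all ambient test functions.
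\end{itemize}
The integer $L=L(n)$ and the radii $r(x)>0$ are provided by the next theorem. The radius $r(x)$ depends only on the metric and on a bound for $|h|$ near $x$.

\begin{theorem}[\cite{zhou,cdlzz}]\label{t.minmax}
Let $h\in\cS(N)$ and $E_0,E_1\in\cC(N)$. Consider sequences of $\bF$-continuous paths $\Phi_i$ whose endpoints $\bF$-converge to $E_0$ and $E_1$, and let $c$ be the infimum of $\limsup_i\max\ah\circ\Phi_i$. Suppose that $c>\max\{\ah(E_0),\ah(E_1)\}$, and let $\{\Phi_i\}$ attain $c$. Then some sequence $\Phi_{i_k}(t_k)$, $i_k\to\infty$, converges to a set $E$ with property \textup{(R)} and $\ah(E)=c$.
\end{theorem}

For $n\leq6$, apart from the annuli, this is \cite[Theorem 1.7]{zhou}. The sign of $\int_Nh$ plays no role, since one may pass to complements. That proof uses the dimension only for the regularity of almost minimizing limits. This regularity for all $n\geq2$, and the stability in annuli, are in \cite[Proposition 2.8 and Part 1 of the proof of Theorem 2.10]{cdlzz}.

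\begin{theorem}[\cite{bw,cdlzz}]\label{t.compact}
Let open sets $M_k$ exhaust $M$, and let $h_k\to h$ in $C^\infty_{\rm loc}(M)$. Let $E_k\subset M_k$ have property \textup{(R)} for $h_k$, with $r(x)$ independent of $k$ and with locally uniformly bounded perimeter. Then a subsequence of $(|\partial E_k|,E_k)$ converges to an $h$-PMC pair, and the stability in annuli passes to the limit.
\end{theorem}

This is \cite[Part 2 of the proof of Theorem 2.10, and Theorem 2.15]{cdlzz}. It rests on the compactness theorem of Bellettini--Wickramasekera \cite{bw}. We also need an interpolation statement, whose proof is postponed to Section \ref{s.proofs}.

\begin{proposition}\label{p.interp}
Let $U$ be a domain, $\lambda\in\mathbb R$ and $\eta>0$. There is $\delta>0$ such that any two sets $F,F'$ in $\{\ah(\cdot,U)\leq\lambda\}$ with $|F\triangle F'|\leq\delta$ are joined by a path in $\{\ah(\cdot,U)\leq\lambda+\eta\}$. If $U=N$, the path can be chosen $\bF$-continuous and within distance $\eta$ of $F$.
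\end{proposition}

\begin{definition}
For $E,E'\in\cC(N)$, write $E\sim_cE'$ if they are joined by a path on which $\sup\ah<c$. A path in $\cC(N)$ is a \emph{pass at level $c$} if $\ah\leq c$ along it, $\ah<c$ at both endpoints, and the endpoints are not related by $\sim_c$.
\end{definition}

\begin{theorem}\label{t.pass}
Let $h\in\cS(N)$ and let $\Phi$ be a pass at level $c$. Then some slice $\Phi(t)$ has property \textup{(R)}, index at most one, and $\ah(\Phi(t))=c$.
\end{theorem}

\begin{proof}
Let $T$ be the set of times $t$ at which $\Phi(t)$ has property (R) and $\ah(\Phi(t))=c$.

{\bf Part 1:} \emph{$T$ is nonempty and compact.} Apply Proposition \ref{p.interp} between consecutive slices of finer and finer partitions. This gives $\bF$-continuous paths $\Phi_i$ with the endpoints of $\Phi$, with $\max\ah\circ\Phi_i\leq c+1/i$, and with image within $1/i$ of the image of $\Phi$. The min-max value in Theorem \ref{t.minmax} is therefore at most $c$. If it were smaller, Proposition \ref{p.interp} at the two ends would show that the endpoints are related by $\sim_c$. So Theorem \ref{t.minmax} applies to $\{\Phi_i\}$. The set it produces lies in the compact image of $\Phi$, and thus $T\neq\emptyset$.

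Let $t_k\in T$ tend to $t$. Theorem \ref{t.compact} gives a limit pair $(V,\Phi(t))$ on which $\ah$ equals $c$. At almost every point of $\spt\|V\|\cap\{h=0\}$ the two hypersurfaces have the same mean curvature vector, so that of $\{h=0\}$ vanishes there. Since $h\in\cS(N)$, this happens only on an $\cH^n$-null set. Hence $V=|\partial\Phi(t)|$ and $t\in T$.

{\bf Part 2:} \emph{The index.} We use a one-parameter version of the deformation argument of Marques--Neves \cite{mn}. Suppose that $\Phi(t)$ has index at least two for every $t\in T$. Let $\psi_X$ be the time-one flow of a vector field $X$, and put $f_s(X)=\ah(\psi_X(\Phi(s)))$.

Fix $t\in T$. There is a closed disc $D$, centered at $0$ in a plane of vector fields, on which $f_t$ has negative definite Hessian. Since $0$ is a critical point, $f_t<c$ on $\partial D$. As $s\to t$, lower semicontinuity and $\ah(\Phi(s))\leq c$ give $P(\Phi(s))\to P(\Phi(t))$. So the boundaries converge as varifolds, and $f_s\to f_t$ in $C^2(D)$. Hence, for all $s$ in an open interval $I_t\ni t$, the Hessian of $f_s$ is negative definite on $D$ and $f_s<c$ on $\partial D$.

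Take a partition so fine that each of its closed intervals $[\alpha,\beta]$ meeting $T$ lies in some $I_t$. By strict concavity, $f_\alpha$ is strictly decreasing along some radius of $D$, and so is $f_\beta$. Replace $\Phi|_{[\alpha,\beta]}$ by the path $\psi_X(\Phi(s))$, where $(s,X)$ moves as follows. It leaves $(\alpha,0)$ along the first radius, travels in $[\alpha,\beta]\times\partial D$, and returns to $(\beta,0)$ along the second radius. On this path $\ah<c$, except possibly at its ends.

If a partition point $\beta$ lies in $T$, both adjacent intervals have been replaced. The new path then enters and leaves $\Phi(\beta)$ in directions $X$ and $Y$ with $Q(X)<0$ and $Q(Y)<0$. On the span of the two discs, $Q$ has index at least two, so the cone $\{Q<0\}$ is path connected. Join $X$ to $Y$ in this cone and multiply the arc by a small positive number. This gives a detour around $\Phi(\beta)$ on which $\ah<c$.

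The result is a pass at level $c$ whose only slices with $\ah=c$ are of the form $\Phi(s)$ with $s\notin T$. This contradicts Part 1, applied to the new pass.
\end{proof}

\section{Good sets}

Again $N$ is closed. We prove two localization results, Propositions \ref{p.good} and \ref{p.tight}. Both rely on Propositions \ref{p.nested} and \ref{p.freeze}, which are proved in Section \ref{s.proofs}.

\begin{definition}\label{d.good}
A connected domain $\Om$ is \emph{$h$-good} if
\[P(\Om)+\max\{0,-V^h(\Om)\}<W^h(\Om).\]
\end{definition}

This involves only the data on $\overline\Om$. When $V^h(M)\geq0$, it is implied by the inequality $4P(\Om)+3V^{|h|}(M\setminus\Om)<W^h(\Om)$ of \cite[Definition 3.1]{cdlzz}.

A path is \emph{nested} if $\Phi(s)\subset\Phi(t)$ for $s\leq t$. A nested path $[0,1]\to\cC(U)$ is \emph{normalized} if it is Lipschitz with constant $|U|$. By the Arzel\`a--Ascoli theorem, the normalized nested paths in a sublevel set of $\ah(\cdot,U)$ form a compact family.

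The next statement is a version without loss of the monotonization theorem of Chambers--Liokumovich \cite{cl}, which goes back to \cite{cr} and was extended to $\ah$ in \cite[Proposition 3.5]{cdlzz}. The idea of removing the loss by parametrizing by volume is due to Chodosh--Liokumovich--Spolaor \cite{cls}.

\begin{proposition}\label{p.nested}
Let $\Phi_1,\Phi_2:[0,1]\to\cC(U)$ be paths in $\{\ah(\cdot,U)\leq c\}$ with $\Phi_2(0)\subset\Phi_1(1)$. Then there is a normalized nested path $\Psi$ in the same sublevel set with $\Psi(0)\subset\Phi_1(0)$ and $\Psi(1)\supset\Phi_2(1)$.
\end{proposition}

Taking $\Phi_2$ constant covers the case of a single path.

\begin{proposition}\label{p.freeze}
Let $U\subset N$ be a domain, and let $\Phi:[t_1,t_2]\to\cC(N)$ be a nested path with $\ah\leq c$. Put $a(t)=\ah(\Phi(t),U)$. Then there is a nested path $\Psi:[t_1,t_2]\to\cC(N)$ with $\ah\leq c$, such that $\Psi(t)\cap U=\Phi(t)\cap U$ for all $t$ and
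\[
\ah(\Psi(t_i))\leq c-\sup_{[t_1,t_2]}a+a(t_i)+P(U),\qquad i=1,2.
\]
\end{proposition}

\begin{proposition}\label{p.good}
Let $\Om$ be $h_0$-good, and fix $\lambda$ with
\[\max\{0,-V^{h_0}(\Om)\}<\lambda<W^{h_0}(\Om)-P(\Om).\]
There is $\eta>0$ with the following property. Let $N$ be any closed manifold containing $\overline\Om$ isometrically, and let $h\in\cS(N)$ satisfy $\|h-h_0\|_{L^1(\Om)}\leq\eta$. Then there is $E\in\cC(N)$ with property \textup{(R)} and index at most one such that
\begin{gather}
P(E,\Om)\geq\eta,\qquad\ah(E,\Om)\geq\lambda-P(\Om),\label{e.lower}\\
\ah(E)\leq W^h(\Om)+P(\Om)+\ah(G,N\setminus\overline\Om)\quad\text{for all }G\in\cC(N\setminus\overline\Om).\label{e.upper}
\end{gather}
\end{proposition}

\begin{proof}
For small $\eta$, the inequalities for $\lambda$ also hold with $h$ in place of $h_0$. Write $w=W^h(\Om)$ and $p=P(\Om)$. For $F\in\cC(\Om)$ put
\[a(F)=\ah(F,\Om),\qquad\mu(F)=\int_{\partial\Om}\tau F\in[0,p].\]

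{\bf Step 1:} \emph{Two classes of endpoints.} Let $\cD\subset\cC(\Om)$ consist of the sets contained in the final slice of some path that starts at $\emptyset$ and has $\sup a<w$. Then $\emptyset\in\cD$ and $\Om\notin\cD$, and $\cD$ is closed under passing to subsets. By Proposition \ref{p.nested},
\begin{equation}\label{e.D}
\text{a path with $\sup a<w$ has both endpoints in $\cD$ or neither.}
\end{equation}
By \eqref{e.D} and Proposition \ref{p.interp}, $\cD\cap\{a\leq\lambda\}$ is open and closed in $\{a\leq\lambda\}$. Define
\[
A=\{F\in\cD:a(F)+\mu(F)\leq\lambda\},\qquad B=\{F\notin\cD:a(F)+p-\mu(F)\leq\lambda\}.
\]
The functions $a+\mu$ and $a+p-\mu$ are lower semicontinuous, by \eqref{e.glue} with $G=\emptyset$ and $G=N\setminus\overline\Om$. So $A$ and $B$ are disjoint compact subsets of $\{a\leq\lambda\}$, with $\emptyset\in A$ and $\Om\in B$. They do not depend on $N$.

{\bf Step 2:} \emph{For small $\eta$, every $F$ with $P(F,\Om)\leq\eta$ lies in $A\cup B$.} Otherwise there are counterexamples $F_k$, for functions $h_k\to h_0$ in $L^1(\Om)$, with $P(F_k,\Om)\to0$. As $\Om$ is connected, a subsequence converges to $\emptyset$ or to $\Om$, and $\mu(F_k)$ tends to $0$ or to $p$ accordingly. By Proposition \ref{p.interp} for $h_0$, for large $k$ the set $F_k$ is joined to its limit by a path on which $\cA^{h_k}(\cdot,\Om)\leq\lambda$. By \eqref{e.D}, for large $k$ we get $F_k\in A$ in the first case and $F_k\in B$ in the second. This is a contradiction.

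{\bf Step 3:} \emph{An optimal path from $A$ to $B$.} Let $\cP$ be the family of paths in $\cC(N)$ whose initial slice meets $\Om$ in a subset of a member of $A$, and whose final slice contains a member of $B$. Put
\[c=\inf_{\Phi\in\cP}\sup_t\ah(\Phi(t)).\]
Adding a fixed set $G$ to sweepouts of $\Om$ shows that $c$ is at most the right side of \eqref{e.upper}. By Proposition \ref{p.nested} and the compactness of $A$ and $B$, the normalized nested paths in $\cP$ with $\ah\leq c$ form a nonempty compact family. Choose $\Phi$ in this family minimizing $\ah(\Phi(0))+\ah(\Phi(1))$, and write $F_t=\Phi(t)\cap\Om$.

We claim that $F_0\in A$. Take $F\in A$ containing $F_0$. Let $E^*$ minimize $\ah$ among the sets between $\Phi(0)$ and $\Phi(0)\cup F$. Each $\Phi(t)\cap E^*$ is a competitor, so \eqref{e.submod} gives $\ah(\Phi(t)\cup E^*)\leq\ah(\Phi(t))$. Thus $t\mapsto\Phi(t)\cup E^*$ belongs to the same compact family, and the choice of $\Phi$ forces
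\[\ah(\Phi(0))=\ah(E^*)\leq\ah(\Phi(0)\cup F).\]
By \eqref{e.glue}, $a(F_0)\leq a(F)+\mu(F)-\mu(F_0)$. Since also $F_0\in\cD$, the claim follows.

Likewise, take $F\in B$ contained in $F_1$, and intersect $\Phi$ with a minimizer among the sets between $F\cup(\Phi(1)\setminus\Om)$ and $\Phi(1)$. The same reasoning gives $a(F_1)\leq a(F)+\mu(F_1)-\mu(F)$. Since $F_1\notin\cD$, we get $F_1\in B$.

{\bf Step 4:} \emph{A localized pass.} Let $t_1$ be the last time with $F_t\in A$, and let $t_2$ be the first later time with $F_t\in B$. By \eqref{e.D}, $\sup_{[t_1,t_2]}a(F_t)\geq w$. Apply Proposition \ref{p.freeze} to $\Phi|_{[t_1,t_2]}$. The resulting path $\Psi$ satisfies
\[\ah(\Psi(t_i))\leq c-w+\lambda+p<c.\]
Every path with the same endpoints belongs to $\cP$, so $\Psi$ is a pass at level $c$. Let $E=\Psi(t)$ be given by Theorem \ref{t.pass}. Then $\ah(E)=c$, which gives \eqref{e.upper} and $t_1<t<t_2$. Therefore $E\cap\Om=F_t\notin A\cup B$, and \eqref{e.lower} follows from Step 2 and the definition of $A$ and $B$.
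\end{proof}

The second result localizes a single solution in many domains at once.

\begin{proposition}\label{p.tight}
Let $h\in\cS(N)$ and $c=W^h(N)$. Let $U_1\subset\dots\subset U_J$ be domains, and let $\ve_1,\dots,\ve_J>0$ satisfy $\ve_{j+1}\leq\ve_j/3$. Suppose that $\max\{0,-V^h(N)\}\leq c-5\ve_1$ and
\begin{equation}\label{e.tail}
P(U_j)+V^{|h|}(N\setminus U_j)+W(N\setminus\overline U_j)<\ve_j\quad\text{for all }j.
\end{equation}
Then there is $E\in\cC(N)$ with property \textup{(R)} and index at most one such that
\[\ah(E)=c\qquad\text{and}\qquad\ah(E,U_j)>c-4\ve_j\quad\text{for all }j.\]
\end{proposition}

\begin{proof}
We first observe that
\begin{equation}\label{e.erase}
\ah(E)\leq c-2\ve_j\quad\Longrightarrow\quad E\sim_cE\cap U_j.
\end{equation}
Indeed, let $S_t$ be a nearly optimal sweepout of $N\setminus\overline U_j$ for the area functional. By \eqref{e.tail}, $\ah(E\setminus S_t)\leq\ah(E)+\ve_j$ for all $t$.

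By Proposition \ref{p.nested} and compactness, there is a nested sweepout $\Phi_0$ of $N$ with $\ah\leq c$. It is a pass at level $c$. We construct nested passes $\Phi_1,\dots,\Phi_J$ at level $c$ such that:
\begin{enumerate}[(a)]
\item $\ah\leq c-2\ve_j$ at both endpoints of $\Phi_j$;
\item $\ah(\Phi_j(t),U_i)>c-4\ve_i$ for all interior times $t$ and all $i\leq j$.
\end{enumerate}
Theorem \ref{t.pass}, applied to $\Phi_J$, then finishes the proof.

Suppose $\Phi=\Phi_{j-1}$ has been constructed. Write $U=U_j$, $\ve=\ve_j$, $F_t=\Phi(t)\cap U$ and $a(t)=\ah(F_t,U)$. Regarding $F_t$ as a subset of $N$, we have
\begin{equation}\label{e.compare}
a(t)\leq\ah(\Phi(t))+\ve,\qquad\ah(F_t)\leq a(t)+\ve.
\end{equation}
The set $Z=\{t:a(t)\leq c-4\ve\}$ is compact, and $\ah(F_t)\leq c-3\ve$ on it. By Proposition \ref{p.interp}, the $\sim_c$ class of $F_t$ is locally constant on $Z$.

At the endpoints of $\Phi$ we have $\ah\leq c-5\ve$. By \eqref{e.compare} both end times belong to $Z$, and by \eqref{e.erase} they carry different classes. Let $t_1$ be the last time in $Z$ with the initial class, and let $t_2$ be the next time in $Z$. It exists by local constancy. Then $F_{t_1}\not\sim_cF_{t_2}$, and $a>c-4\ve$ on $(t_1,t_2)$. The first of these facts and \eqref{e.compare} give $\sup_{[t_1,t_2]}a\geq c-\ve$.

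Let $\Phi_j$ be the path obtained from $\Phi|_{[t_1,t_2]}$ by Proposition \ref{p.freeze}. Then
\[\ah(\Phi_j(t_i))\leq c-(c-\ve)+(c-4\ve)+\ve=c-2\ve,\]
which is (a). By \eqref{e.erase}, $\Phi_j(t_i)\sim_cF_{t_i}$, so $\Phi_j$ is a pass. Property (b) holds for $i=j$ by the choice of $t_1$ and $t_2$. It persists for $i<j$ because nothing has changed inside $U_j\supset U_i$.
\end{proof}

\subsection{Proofs of Propositions \ref{p.interp}, \ref{p.nested} and \ref{p.freeze}}\label{s.proofs}

\begin{proof}[Proof of Proposition \ref{p.interp}]
The statement for $U=N$ is the usual interpolation theory. One joins $F$ to $F'$ by a sequence that is fine in the mass norm, stays close to $F$ in volume, and nearly preserves the perimeter bound \cite[Appendix A]{zz.cmc}. One then extends this sequence continuously \cite[Section 1.3]{zhou}.

For general $U$ we argue directly. Suppose $F_k\to F$ in $\{\ah(\cdot,U)\leq\lambda\}$. By compactness it suffices to join $F_k$ to $F$ in $\{\ah(\cdot,U)\leq\lambda+\eta\}$ along a subsequence. Choose $\rho>0$ so that every ball $B$ of radius at most $2\rho$ centered in $\overline U$ satisfies
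\[P(F,U\cap B)+\cH^n(\partial B)\leq\eta/2.\]
Cover $\overline U$ by balls $B_\rho(x_i)$, $1\leq i\leq m$. By the coarea formula, after passing to a subsequence, there are radii $r_i\in(\rho,2\rho)$ such that the spheres $\partial B_{r_i}(x_i)$ carry no perimeter of $F$ or of any $F_k$, and meet $F_k\triangle F$ in area tending to zero. Let $D_i$ be the union of the first $i$ balls $B_{r_l}(x_l)$, and put $G_{k,i}=(F\cap D_i)\cup(F_k\setminus D_i)$. Lower semicontinuity in $U\cap D_i$ gives
\[P(G_{k,i},U)\leq P(F,U\cap D_i)+P(F_k,U\setminus\overline D_i)+o(1)\leq P(F_k,U)+o(1).\]
Join $G_{k,i-1}$ to $G_{k,i}$ by the sets $(F\cap B_r(x_i))\cup(G_{k,i-1}\setminus B_r(x_i))$, $0\leq r\leq r_i$. Their perimeter in $U$ is at most $P(G_{k,i-1},U)+\eta/2$. All these sets differ from $F_k$ only within $F_k\triangle F$, so $V^h$ changes by $o(1)$. Since $G_{k,0}=F_k$ and $G_{k,m}=F$, we are done.
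\end{proof}

\begin{proof}[Proof of Proposition \ref{p.nested}]
Write $a=\ah(\cdot,U)$ and fix $\delta>0$. Sampling the two paths gives sets $\Phi_1(0)=E_0,E_1,\dots,E_m=\Phi_2(1)$ with $a(E_k)\leq c$ and $|E_{k+1}\setminus E_k|\leq\delta$. We show by induction that for each $k$ there is a chain $G_0\subset\dots\subset G_k$ with
\[a(G_j)\leq c,\qquad|G_{j+1}\setminus G_j|\leq\delta,\qquad G_0\subset E_0,\qquad G_k\supset E_k.\]
For $k=0$ take $G_0=E_0$. Given the chain for $k$, let $G$ minimize $a$ among the sets between $E_k\cap E_{k+1}$ and $G_k$. The sets $G_j\cup G$ and $G\cap E_{k+1}$ are competitors. By \eqref{e.submod}, $a(G_j\cap G)\leq a(G_j)$ and $a(G\cup E_{k+1})\leq a(E_{k+1})$. Hence
\[G_0\cap G\subset\dots\subset G_k\cap G=G\subset G\cup E_{k+1}\]
is a chain for $k+1$.

Take the chain for $k=m$. For $t\in[0,1]$, let $\Psi_\delta(t)$ be the last $G_j$ with $|G_j\setminus G_0|\leq t|U|$. Then $\Psi_\delta$ increases from $G_0$ to $G_m$, and $|\Psi_\delta(t)\triangle\Psi_\delta(s)|\leq|U||t-s|+\delta$. Since $\{a\leq c\}$ is compact, $\Psi_\delta$ converges uniformly along some sequence $\delta\to0$. The limit is the required path.
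\end{proof}

\begin{proof}[Proof of Proposition \ref{p.freeze}]
Put $F_t=\Phi(t)\cap U$, $G_t=\Phi(t)\setminus\overline U$ and $\mu(t)=\int_{\partial U}\tau F_t$. The function $\mu$ is nondecreasing, with values in $[0,P(U)]$. Since the traces are ordered, \eqref{e.glue} gives
\begin{equation}\label{e.mix}
\ah(F_t\cup G_s)\leq c+a(t)-a(s)+|\mu(t)-\mu(s)|\quad\text{for all }s,t.
\end{equation}
Let $m_\pm=\sup(a\pm\mu)$, and choose times $s_k^\pm$ with
\[(a-\mu)(s_k^-)+(a+\mu)(s_k^+)\to m_-+m_+.\]
If $s_k^+<s_k^-$, exchanging the two times does not decrease this sum. So we may assume that $s_k^-\leq s_k^+$ and that $s_k^\pm\to s^\pm$. Note that $(a\pm\mu)(s_k^\pm)\to m_\pm$. Let $\sigma(t)$ be the point of $[s^-,s^+]$ nearest to $t$, and define
\[\Psi(t)=F_t\cup G_{\sigma(t)}.\]
This is a nested path, and it agrees with $\Phi$ on $[s^-,s^+]$.

If $t<s^-$ or $t=t_1$, then $t\leq s_k^-$ for large $k$. Taking $s=s_k^-$ in \eqref{e.mix} and using lower semicontinuity, we get
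\[\ah(\Psi(t))\leq c+(a-\mu)(t)-m_-\leq c.\]
In the same way, if $t>s^+$ or $t=t_2$, then
\[\ah(\Psi(t))\leq c+(a+\mu)(t)-m_+\leq c.\]
The bounds at $t_1$ and $t_2$ follow from $m_-\geq\sup a-P(U)$ and $m_+\geq\sup a$.
\end{proof}

\section{Proof of the main theorems}

Let $h\in L^1(M)$. Restricting sweepouts shows that
\begin{equation}\label{e.restrict}
W^h(U')\geq W^h(U)-V^{|h|}(M\setminus U)\quad\text{for domains }U\subset U'.
\end{equation}
Hence $W^h(M_k)$ has the same limit along every exhaustion of $M$ by domains $M_k$.

\begin{definition}\label{d.width}
The width $W^h(M)\in[0,\infty]$ is this limit, and $W(M)=W^0(M)$. These agree with \cite[Definitions 4.1 and 4.4]{cdlzz}. The \emph{width at infinity} is
\[W_\infty(M)=\inf_{K\text{ compact}}\ \sup\{W(U):U\text{ is a domain disjoint from }K\}.\]
\end{definition}

\begin{lemma}\label{l.exhaust}
A complete manifold has an exhaustion by connected domains $M_k\Subset M_{k+1}$ with $\limsup P(M_k)\leq\theta(M)$.
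\end{lemma}

\begin{proof}
If $M$ is closed, take $M_k=M$. Otherwise fix $\ve>0$ and $R>1$. Choose a smooth $f$ with $|f-d(x,\cdot)|\leq1$ and $|\nabla f|\leq1+\ve$. By the coarea formula,
\[\int_R^{r-1}\cH^n(\{f=t\})\,dt\leq(1+\ve)\vol(B_r(x)).\]
So some regular value $t>R$ satisfies $\cH^n(\{f=t\})\leq(1+\ve)\theta(M)+\ve$. Take the component of $\{f<t\}$ containing $B_{R-1}(x)$, and let $R\to\infty$ and $\ve\to0$.
\end{proof}

The next lemma is an elementary relative of the width--volume inequalities of \cite{gl,sab}.

\begin{lemma}\label{l.ricci}
If $M$ is complete, has finite volume, and has Ricci curvature bounded below, then $W_\infty(M)=0$.
\end{lemma}

\begin{proof}
For $r\leq1$, Bishop--Gromov comparison gives $P(B_r(y))\leq C|B_r(y)|/r$ and $|B_r(y)|\leq Cr^{n+1}$, as well as $|B_1(y)|\leq C|B_{1/2}(y)|$. Thus
\[P(B_r(y))\leq C|B_r(y)|^{n/(n+1)},\qquad P(B_1(y))\leq C|B_{1/2}(y)|.\]
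Let $U$ be a domain disjoint from $B_{R+1}(x)$, and put $v=|M\setminus B_R(x)|$. Choose a maximal $1$-separated set $\{y_i\}$ in $\overline U$. Sweep out $U$ by growing the balls $B_r(y_i)$, $0\leq r\leq1$, one after another. The balls $B_{1/2}(y_i)$ are disjoint, so $W(U)\leq C(v+v^{n/(n+1)})$. This tends to zero as $R\to\infty$.
\end{proof}

Fix a positive continuous function $\rho\in L^1(M)$. On the sets of finite perimeter in $M$ we use the metric $d_\rho(E,F)=\int_{E\triangle F}\rho$, which induces the $L^1_{\rm loc}$ topology. For $h\in C^\infty(M)\cap L^1(M)$, the functional $\ah$ is lower semicontinuous and has compact sublevel sets.

A $d_\rho$-local minimizer $E$ minimizes $\ah$ in small balls. By the classical regularity theory (see \cite{mor} and \cite[Section 2.2]{zz}), its boundary is smooth and embedded off a closed set of dimension at most $n-7$. So if $E\neq\emptyset,M$, then $(|\partial E|,E)$ is an $h$-PMC pair of finite positive mass and index zero.

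\begin{lemma}\label{l.many}
Let $M$ be complete with $\theta(M)=0$ and $W_\infty(M)>0$. For every $h\in C^\infty(M)\cap L^1(M)$, the functional $\ah$ has infinitely many local minimizers with distinct boundaries.
\end{lemma}

\begin{proof}
Fix $0<4\kappa<W_\infty(M)$ and $l\in\mathbb N$. By Lemma \ref{l.exhaust} and the monotonicity of $W$, there are domains $U_1,\dots,U_l$ of the form $M_{k'}\setminus\overline M_k$, with disjoint closures, such that
\[W(U_i)>4\kappa,\qquad\sum_{i=1}^l\big(P(U_i)+V^{|h|}(U_i)\big)\leq\kappa.\]
Let $m=\min\ah$ and $Z=\{\ah\leq m+\kappa\}$. For $E\in Z$,
\[m\leq\ah(E\setminus U_i)\leq\ah(E)-P(E,U_i)+\kappa,\]
so $P(E,U_i)\leq2\kappa$. Put $\sigma_i(E)=0$ if $E\cap U_i$ is joined to $\emptyset$ by a path in $\cC(U_i)$ with $\sup P(\cdot,U_i)<4\kappa$, and put $\sigma_i(E)=1$ otherwise.

By Proposition \ref{p.interp} with $h=0$, the map $\sigma:Z\to\{0,1\}^l$ is locally constant. It is onto: starting from a global minimizer, we may add or remove each $U_i$ at a total cost of at most $\kappa$. Each fiber is compact and relatively open in $Z$, so a minimizer of $\ah$ on a fiber is a local minimizer. This gives $2^l$ local minimizers. Two of them with the same boundary are equal or complementary, because $M$ is connected.
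\end{proof}

\begin{remark}\label{r.sharp}
The strict inequality in Theorem \ref{t.growth} is needed. Let $h=0$ and $M=(\mathbb R^{n+1},dr^2+\tanh^2r\,g_{\mathbb S^n})$. Then $\theta(M)=\omega:=\cH^n(\mathbb S^n)$, and the coordinate spheres show that $W(M)\leq\omega$.

For the reverse inequality, let $F\subset\mathbb S^n\times(0,\ell)$ have half the volume and relative perimeter $P\leq\omega$. Let $f(s)$ be the fraction of $\mathbb S^n\times\{s\}$ that it occupies. The isoperimetric inequality on $\mathbb S^n$ gives $\int\min\{f,1-f\}\leq C(n)$, while $f$ has mean $1/2$. So, as $\ell\to\infty$, the essential infimum of $f$ tends to $0$ and its essential supremum tends to $1$. Hence $P\geq\omega\operatorname{Var}(f)\geq\omega-o(1)$. As $M$ contains almost isometric copies of these cylinders, $W(M)=\omega=\theta(M)$.

On the other hand, $X=\tanh r\,\partial_r$ satisfies $|X|\leq1$ and $\nabla X=\cosh^{-2}r\cdot\mathrm{Id}$. Testing a stationary $n$-varifold $V$ of finite mass with cutoffs of $X$ gives $\int\cosh^{-2}r\,d\|V\|=0$. So $M$ contains no $0$-PMC hypersurface with optimal regularity and finite positive area.
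\end{remark}

\subsection*{Approximation by closed manifolds}
Let $h\in C^\infty(M)$, and let connected domains $M_k\Subset M_{k+1}$ exhaust $M$. As in \cite{mon,cdlzz}, we embed $\overline M_k$ isometrically in a closed manifold $N_k$. We require in addition that
\begin{equation}\label{e.cap}
W(N_k\setminus\overline M_k)\leq2P(M_k).
\end{equation}
If $M$ is closed, take $N_k=M_k=M$. Otherwise let $N_k$ be the double of $\overline M_{k+1}$, with a metric $g'$ equal to the given one near $\overline M_k$. Choose an outer collar of $\partial M_k$ whose parallel hypersurfaces have area at most $2P(M_k)$. Replace $g'$ by $\varphi^2g'$, where $0<\varphi\leq1$ is smooth, $\varphi=1$ on $\overline M_k$, and $\varphi=\delta$ beyond the collar. Sweep out the collar by parallel hypersurfaces, and then the rest by a fixed family, whose perimeters are $O(\delta^n)$. For small $\delta$ this gives \eqref{e.cap}.

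Next, cut off $h$ just outside $M_k$ and perturb. This gives $h_k\in\cS(N_k)$ with
\begin{equation}\label{e.hk}
h_k\to h\ \text{ in }C^\infty_{\rm loc}(M),\qquad\int_{M_k}|h_k-h|+\int_{N_k\setminus M_k}|h_k|\to0.
\end{equation}
Suppose that $E_k\in\cC(N_k)$ have property (R) for $h_k$, index at most one, and uniformly bounded perimeter on each compact subset of $M$. The radii $r(x)$ can be taken independent of $k$. By Theorem \ref{t.compact}, a subsequence converges to an $h$-PMC pair $(V,E)$ in $M$, and its index is at most one. If $h\in L^1(M)$, then \eqref{e.hk} gives $V^{h_k}(E_k)\to V^h(E)$, and therefore
\begin{equation}\label{e.limit}
\ah(V,E)\leq\liminf_{k\to\infty}\cA^{h_k}(E_k).
\end{equation}

\begin{theorem}\label{t.local}
Let $M$ be a Riemannian manifold, not necessarily complete, and let $h\in C^\infty(M)$. Let $\Om\subset M$ be $h$-good and $\ve>0$. Then there is an $h$-PMC pair $(V,E)$ in $M$, of index at most one, with
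\[\|V\|(\overline\Om)>0,\qquad\ah(V,E;\overline\Om)\geq W^h(\Om)-2P(\Om)-\ve.\]
Its mass is finite if $h^+$ or $h^-$ is integrable. If $h\in L^1(M)$, then $\ah(V,E)\leq W^h(\Om)+P(\Om)$.
\end{theorem}

\begin{proof}
In Proposition \ref{p.good} take $h_0=h$, and choose an admissible $\lambda\geq W^h(\Om)-P(\Om)-\ve$. For large $k$ the proposition applies to $(N_k,h_k)$ and gives sets $E_k$. Put $b_k=W^{h_k}(\Om)+P(\Om)$, so that $b_k\to W^h(\Om)+P(\Om)$.

Let $U\subset M$ be a domain containing $\overline\Om$. Taking $G=E_k\setminus\overline U$ in \eqref{e.upper} and using \eqref{e.glue}, we get
\[\cA^{h_k}(E_k,U)\leq b_k+P(U).\]
So the perimeters are locally uniformly bounded, and there is a limit pair $(V,E)$. The two lower bounds follow from \eqref{e.lower}, because $\overline\Om$ is compact.

Taking $G=\emptyset$ in \eqref{e.upper} gives $\cA^{h_k}(E_k)\leq b_k$. Together with \eqref{e.limit}, this proves the last assertion. The choices $G=\emptyset$ and $G=N_k\setminus\overline\Om$ also give
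\[P(E_k)\leq b_k+\int_{N_k}h_k^+,\qquad P(E_k)\leq b_k+\int_\Om|h_k|+\int_{N_k}h_k^-.\]
By \eqref{e.hk}, the assertion about the mass follows.
\end{proof}

\subsection*{Proof of Theorem \ref{t.growth}}
Let $M_i$ be as in Lemma \ref{l.exhaust}. We have $V^h(M_i)\to V^h(M)\geq0$ and $W^h(M_i)\to W^h(M)>\theta(M)$. So $M_i$ is $h$-good for large $i$. Theorem \ref{t.local} gives pairs of finite positive mass and index at most one with
\[W^h(M_i)-2P(M_i)-\tfrac1i-V^{|h|}(M\setminus M_i)\leq\ah(V_i,E_i)\leq W^h(M_i)+P(M_i).\]
Now let $i\to\infty$.\qed

\subsection*{Proof of Theorem \ref{t.main}}
Part (ii) follows from Theorem \ref{t.growth} and Lemma \ref{l.many}. The last sentence of (i) is Lemma \ref{l.ricci}.

Assume $W_\infty(M)=0$. Take $M_k$ from Lemma \ref{l.exhaust}, so that $P(M_k)\to0$, and form $N_k$ and $h_k$ as above. Fix $0<5\ve_1<W^h(M)$ and put $\ve_j=3^{1-j}\ve_1$. Choose a subsequence $\{U_j\}$ of $\{M_k\}$ such that
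\[P(U_j)+V^{|h|}(M\setminus U_j)+\sup_kW(M_k\setminus\overline U_j)<\ve_j/2.\]
Sweeping out first $M_k\setminus\overline U_j$ and then $N_k\setminus\overline M_k$, we obtain from \eqref{e.cap} that
\[W(N_k\setminus\overline U_j)\leq W(M_k\setminus\overline U_j)+3P(M_k).\]
Hence, for each $j$, the inequality \eqref{e.tail} holds on $(N_k,h_k)$ for all large $k$.

Let $c_k=W^{h_k}(N_k)$. Whenever \eqref{e.tail} holds, we have $|c_k-W^{h_k}(U_j)|\leq\ve_j$. The lower bound for $c_k$ is \eqref{e.restrict}. For the upper bound, sweep out $U_j$ and then its complement, and use $-V^{h_k}(U_j)\leq W^{h_k}(U_j)$. Letting $k\to\infty$ and then $j\to\infty$, we find that $W^h(M)$ is finite and $c_k\to W^h(M)$. Also $V^{h_k}(N_k)\to V^h(M)\geq0$.

Thus Proposition \ref{p.tight} applies to $(N_k,h_k)$ and $U_1,\dots,U_{J_k}$ for large $k$, with $J_k\to\infty$. It gives sets $E_k$ with property (R) and index at most one such that
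\[\cA^{h_k}(E_k)=c_k,\qquad\cA^{h_k}(E_k,U_j)>c_k-4\ve_j\quad\text{for }j\leq J_k.\]
Their perimeters are bounded by \eqref{e.hk}. So a subsequence converges to an $h$-PMC pair $(V,E)$ of finite mass and index at most one. By \eqref{e.limit}, $\ah(V,E)\leq W^h(M)$. On the other hand,
\[\ah(V,E;\overline U_j)\geq W^h(M)-4\ve_j\quad\text{for every }j.\]
Letting $j\to\infty$ gives $\ah(V,E)=W^h(M)$. Finally $V\neq0$, since otherwise $E$ would be $\emptyset$ or $M$, and then $\ah(V,E)\leq0$.\qed

\subsection*{Proof of Theorem \ref{t.dichotomy}}
By hypothesis, no set other than $\emptyset$ and $M$ is a local minimizer of $\ah$. By Theorem \ref{t.growth}, $W^h(M)=0$.

We first show that $\emptyset$ is not a local minimizer either. Suppose that $\ah\geq0$ on the $d_\rho$-ball of radius $2r<d_\rho(\emptyset,M)$ about $\emptyset$. Then $\ah$ attains a minimum $\kappa\geq0$ on the sphere of radius $r$. If $\kappa=0$, the minimizer would be a local minimizer different from $\emptyset$ and $M$. So $\kappa>0$. With $M_k$ as in Lemma \ref{l.exhaust} and $k$ large, every sweepout of $M_k$ crosses this sphere. Hence $W^h(M_k)+P(M_k)\geq\kappa$, which contradicts $W^h(M)=0$.

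Call $G$ \emph{inner minimizing} if $\ah(G)\leq\ah(F)$ for all $F\subset G$. By \eqref{e.submod}, this is equivalent to
\[\ah(E\cup G)\leq\ah(E)\quad\text{for all }E.\]
By lower semicontinuity, such sets form a closed subset of $\{\ah\leq0\}$, hence a compact family.

Fix $\delta>0$. Consider finite increasing chains of inner minimizing sets that start at $\emptyset$ and have steps of $d_\rho$-length less than $\delta$. The family of their last members is closed under increasing limits, so it has a maximal element $G$. Suppose that $G\neq M$. Then $G$ is not a local minimizer, so there is $F$ with $d_\rho(F,G)<\delta$ and $\ah(F)<\ah(G)$. Let $G'$ minimize $\ah$ among the subsets of $F\cup G$. Since $\ah(G'\cup G)\leq\ah(G')$, we may take $G'\supset G$. Then $G'$ is inner minimizing, $d_\rho(G',G)<\delta$, and $\ah(G')<\ah(G)$. This contradicts maximality, so $G=M$.

Now let $\delta\to0$ as in the proof of Proposition \ref{p.nested}, with $d_\rho$ in place of volume. We obtain a nested path $G_t$ of inner minimizing sets from $\emptyset$ to $M$. This gives \eqref{e.contract}, and the homotopy $(E,t)\mapsto E\cup G_t$ contracts every nonempty sublevel set. Finally, $M$ is a global minimizer and $\emptyset$ is not, so $\int_Mh>0$.\qed

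\subsection*{Proof of Corollary \ref{c.conditions}}
Case (4) follows from Lemma \ref{l.many}. For the other cases, suppose there is no such pair, and take $G_t$ from Theorem \ref{t.dichotomy}. Then $\int_Mh>0$, so (1) fails. Taking $E=\emptyset$ in \eqref{e.contract} gives $P(G_t)\leq\|h^+\|_{L^1(M)}$. Thus $W(M)\leq\|h^+\|_{L^1(M)}$, so (2) fails.

Suppose $M$ has finite volume. Let $0\leq v_1<v_2\leq|M|$ and $|E|=v_1$, and choose $t$ with $|E\cup G_t|=v_2$. By \eqref{e.contract},
\[P(E\cup G_t)\leq P(E)+(v_2-v_1)\sup h.\]
Hence $\sI(v_2)-\sI(v_1)\leq(v_2-v_1)\sup h$. Since $\sI(v)=\sI(|M|-v)$, the Lipschitz constant of $\sI$ is at most $\sup h$. So (3) fails as well.\qed

\end{document}
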